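\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathsf m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sm}{\smallsetminus}
\numberwithin{equation}{section}

\begin{document}
\title{Lifting All Milnor Invariants of a Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Park lifted the Milnor invariants $\bar\mu(1^k23)$ of a $3$-component link whose first component has linking number zero with the others. We lift every Milnor invariant of every link. The lifts are the Taylor coefficients of multivariable rational functions, which are concordance invariants up to a monomial and an explicit ideal. When the indices other than $1$ are distinct, this ideal is optimal. If the first component has trivial Alexander polynomial, we determine the range of the first nonvanishing functions and prove that they classify links up to a higher-order form of weak cobordism.
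\end{abstract}
\maketitle

\section{Introduction}

Milnor \cite{Mil57} associated to a link $L=(L_1,\dots,L_n)$ and a multi-index $I$ an integer $\mu(I)$, a coefficient in the Magnus expansion of a longitude. It depends on a choice of meridians and of expressions for the longitudes in these meridians. We call such a choice a \emph{marking}. The invariant $\bar\mu_L(I)$ is the class of $\mu(I)$ modulo all $\mu(I')$, where $I'$ is a cyclic permutation of a proper subsequence of $I$. Thus one nonzero invariant can erase infinitely many longer ones.

Two families of erased invariants have been recovered. When $\lk(L_1,L_2)=0$, Cochran \cite{Coc85,Coc90} lifted $\bar\mu(1^{2k}22)$ to integers $\beta^k$, which together are equivalent to the $\eta$-function of Kojima and Yamasaki \cite{KY79}. When also $\lk(L_1,L_3)=0$, Davis and Park \cite[Theorem~1.1]{DP26} lifted $\bar\mu(1^k23)$ to a sequence $\gamma^k$, which is a concordance invariant up to multiplying $\sum\gamma^k(t-1)^k$ by a power of $t$. This series appeared earlier in \cite{PY04,TY07}. In both families exactly two indices differ from $1$, and Davis and Park ask which other families admit lifts \cite[Problem~8.3]{DP26}.

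In this article we treat all multi-indices, with no assumption on linking numbers. Put $\ell_j=\lk(L_1,L_j)$. A \emph{word} is a sequence $J=j_1\cdots j_m$ of letters from $\{2,\dots,n\}$. Let
\[
R=\Z[[u_1,\dots,u_m]],\qquad t_a=1+u_a,\qquad \tau_a=t_a/t_{a+1},
\]
with subscripts read modulo $m$. For a marked link, define
\[
h_J(t_1,\dots,t_m)=\sum_{k_1,\dots,k_m\ge0}\mu(1^{k_1}j_1\,1^{k_2}j_2\cdots1^{k_m}j_m)\,u_1^{k_1}\cdots u_m^{k_m}\in R .
\]
We set $\mu(j)=0$, so that $h_j=t_1^{\ell_j}-1$. Every multi-index other than $1\cdots1$ occurs in one of these series after a cyclic permutation.

To describe the indeterminacy, arrange $t_1,j_1,\dots,t_m,j_m$ as beads on a necklace. A \emph{subnecklace} of length $r$ is a sequence $t_{a_1},j_{b_1},\dots,t_{a_r},j_{b_r}$ of distinct beads occurring in this cyclic order. Its \emph{value} is $h_{j_{b_1}\cdots j_{b_r}}(t_{a_1},\dots,t_{a_r})$. Let $\I_J\subset R$ be the ideal generated by
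\begin{itemize}
\item the values of the subnecklaces of length $r$ with $2\le r<m$, and
\item the differences $t_a^{\ell_j}-t_b^{\ell_j}$, for all $a,b$ and all letters $j$ of $J$.
\end{itemize}
For $\nu\colon\{2,\dots,n\}\to\Z$, put $\tau_J^\nu=\prod_{a=1}^m\tau_a^{\nu(j_a)}$. Two markings of $L$ are \emph{aligned} if corresponding meridian--longitude pairs are conjugate by loops having linking number zero with $L_1$.

\begin{theorem}\label{thm:main}
Let $L$ be a marked link with $n\ge2$ components.
\begin{enumerate}
\item If a marked link $L'$ is concordant, or merely $I$-equivalent, to $L$, then there is a function $\nu$ such that, for all words $J$,
\[
\I_J(L)=\I_J(L')\qquad\text{and}\qquad h_J(L)\equiv\tau_J^\nu\,h_J(L')\pmod{\I_J(L)}.
\]
For aligned markings of the same link one can take $\nu=0$.
\item If $f\equiv\tau_J^\nu h_J\pmod{\I_J}$ for some $\nu$, then the coefficient of $u_1^{k_1}\cdots u_m^{k_m}$ in $f$ represents $\bar\mu_L(1^{k_1}j_1\cdots1^{k_m}j_m)$.
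\item If the letters of $J$ are distinct, then the differences between the values of $h_J$ on the markings aligned with the given one generate $\I_J$.
\end{enumerate}
\end{theorem}

In other words, the indeterminacy that comes from deleting only $1$'s can always be replaced by multiplication by a monomial. By (3), the rest cannot be reduced when the letters are distinct. For $J=23$ and $\ell_2=\ell_3=0$ we have $\I_J=0$, and we recover the main theorem of \cite{DP26}. The word $J=22$ gives the $\eta$-function. See Remark~\ref{rmk:compare}.

Whenever $\I_J=0$ we obtain integer-valued invariants. Indeed, multiplication by $\tau_J^\nu$ fixes the lowest nonzero homogeneous part $P$ of $h_J$, and it adds to the next part the product of $P$ and the linear term of $\tau_J^\nu$. A monomial is determined by its linear term. So once that next part is normalized, every coefficient is well defined. For $n=2$ no normalization is needed, since $\tau_1\cdots\tau_m=1$. Here is an application.

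\begin{corollary}\label{cor:examples}
There are infinitely many $4$-component links, no two of them $I$-equivalent, which have the same Milnor invariants and isotopic corresponding proper sublinks.
\end{corollary}

The series $h_J$ are rational. Write $\Delta$ for the Alexander polynomial of $L_1$.

\begin{theorem}\label{thm:rational}
If the marking comes from a string link with closure $L$, then
\[
h_J\cdot\prod_{1\le a<b\le m}\Delta(t_a/t_b)
\]
is a Laurent polynomial in $t_1,\dots,t_m$, homogeneous of degree $\ell_{j_m}$.
\end{theorem}

We next ask which functions occur. Given Laurent polynomials $f_J$ in $\tau_1,\dots,\tau_m$, one for each word of length $m$, let $\xi\big((j_1,e_1)\cdots(j_m,e_m)\big)$ be the coefficient of $\tau_1^{e_1}\cdots\tau_m^{e_m}$ in $f_J$. This is a function on strings of length $m$ in the alphabet $\{2,\dots,n\}\times\Z$, unchanged when all $e_a$ are increased by $1$. We say that $\xi$ satisfies \emph{Milnor's relations} if it is invariant under cyclic permutation and $\sum_W\xi(W\alpha)=0$ whenever $\alpha$ is a letter and $W$ runs over the shuffles of two nonempty strings.

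\begin{theorem}\label{thm:realize}
Let $m\ge2$. Consider the families $(h_J)_{|J|=m}$ of marked $n$-component links for which $h_J=0$ whenever $|J|<m$.
\begin{enumerate}
\item The families realized with $\Delta=1$ are exactly the families of Laurent polynomials in $\tau_1,\dots,\tau_m$ that satisfy Milnor's relations and, if $m=2$, have $h_{jj}(1)=0$. Each is realized with $L_1$ unknotted.
\item For $m=2$ and arbitrary $L_1$, the families realized are exactly the matrices of functions $h_{ij}(\tau_1)$ with $h_{ij}(t)=h_{ji}(t^{-1})$ and $h_{jj}(1)=0$, whose entries have the form $p/q$ with $p,q\in\Z[t^{\pm1}]$ and $q(1)=1$.
\end{enumerate}
\end{theorem}

Part (2) answers \cite[Problem~8.1]{DP26}; for two components see Jin \cite{Jin91}.

Finally, we identify what the $h_J$ measure. In Section~\ref{sec:classify} we define \emph{weak $k$-cobordism}. The first components cobound an annulus, and the others cobound disjoint surfaces whose loops are, in a suitable sense, $k$-fold commutators in the infinite cyclic cover. The case $k=1$ is the weak cobordism of \cite{Coc85,DP26}.

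\begin{theorem}\label{thm:classify}
Let $m\le2k$, and suppose that $h_J(L)=0$ for $|J|<m$. If $L'$ is weakly $k$-cobordant to $L$, then
\[
h_J(L')=0\ \text{ for }|J|<m,\qquad\text{and, for some $\nu$,}\quad h_J(L)=\tau_J^\nu h_J(L')\ \text{ for all }|J|=m. \tag{$*$}
\]
Conversely, suppose that $m=2k$ and that $L_1$ and $L_1'$ have trivial Alexander polynomial. Then $(*)$ implies that $L$ and $L'$ are weakly $k$-cobordant by locally flat surfaces. If $L_1$ and $L_1'$ are smoothly concordant, the surfaces can be taken smooth.
\end{theorem}

In particular, a link with $\Delta=1$ is weakly $k$-cobordant to the unlink if and only if $h_J=0$ for all $|J|\le2k$. This is a relative form of the $k$-slice theorem of Igusa and Orr \cite{IO01}, which we use in the proof. For $k=1$ and $n=3$, Theorem~\ref{thm:classify} gives the smooth and locally flat parts of \cite[Corollary~1.5]{DP26}. The hypothesis on Alexander polynomials cannot be dropped from the converse, by \cite[Theorem~6.3]{DP26}.

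\begin{remark}
Our proof of Theorem~\ref{thm:main}(1) follows the plan of Milnor and Casson \cite{Mil57,Cas75}. The use of unipotent matrices to compute Milnor invariants is classical \cite{Mur85}; we let the first meridian act by a generic diagonal matrix instead. Milnor's indeterminacy has been refined in other ways: by string links \cite{HL98}, for triple linking numbers \cite{DNOP20}, by unipotent Magnus embeddings \cite{KN17}, and by bar cohomology \cite{FGKSW26}. Stees \cite{Ste26}, following Orr and Heck, uses the lower central series of a normal subgroup to define invariants of links in $3$-manifolds, and shows that they characterize a cobordism relation. His invariants are homotopy classes modulo a group of automorphisms. The spaces $P_r$ in Section~\ref{sec:classify} are of the kind used there.
\end{remark}

\subsection*{Notation and conventions}
Links are tame, ordered and oriented, and lie in $S^3$. An $I$-equivalence is a concordance by topologically embedded annuli that need not be locally flat. We write $G_1=G$, $G_{q+1}=[G,G_q]$ and $\widehat G=\varprojlim G/G_q$. Linking number with the first component is denoted by $\epsilon\colon G\to\Z$, and its kernel by $N(G)$. The group $F$ is free on $x_1,\dots,x_n$, with $\epsilon(x_1)=1$ and $\epsilon(x_j)=0$ for $j\ge2$, and $N=N(F)$. We write $\uu=(u_1,\dots,u_m)$ and use $E_{ab}$ for matrix units. The symbol $[i=j]$ is $1$ if $i=j$ and $0$ otherwise. \emph{Stallings' theorem} \cite{Sta65} says that a homomorphism of groups which is bijective on $H_1$ and onto on $H_2$ induces isomorphisms of all lower central quotients.

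\subsection*{Organization}
Section~\ref{sec:reps} expresses $h_J$ as a matrix entry and proves Theorem~\ref{thm:rational}. Section~\ref{sec:lift} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}. Theorems~\ref{thm:realize} and~\ref{thm:classify} are proved in Sections~\ref{sec:realize} and~\ref{sec:classify}. Section~\ref{sec:questions} lists what remains open.

\section{Triangular representations and the $h$-invariants}\label{sec:reps}

Let $\pi=\pi_1(S^3\sm L)$. A \emph{basing} is a choice of paths from the base point to the boundary tori. It gives meridians $\m_i$, preferred longitudes $\lambda_i$, and a homomorphism $F\to\pi$, $x_i\mapsto\m_i$. A \emph{marking} is a basing together with elements $w_j\in\widehat F$ mapping to $\lambda_j\in\widehat\pi$. Then $\mu(i_1\cdots i_rj)$ is the coefficient of $X_{i_1}\cdots X_{i_r}$ in the image of $w_j$ under $x_i\mapsto1+X_i$.

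Any basing can be thickened to a disk meeting each component once. Cutting along this disk gives a string link, with group $\Pi$ say. By Stallings' theorem $\widehat F\cong\widehat\Pi$, so the longitudes of the string link determine a marking. The meridians at the top of the string link are $\lambda_i^{-1}\m_i\lambda_i$. Hence, with the factors suitably ordered,
\begin{equation}\label{eq:boundary}
\prod_i\lambda_i^{-1}\m_i\lambda_i=\prod_i\m_i\quad\text{in }\Pi .
\end{equation}

We need the following form of Milnor's presentation.

\begin{lemma}\label{lem:presentation}
Let $Q$ be a connected space with fundamental group $G$, and let $F\to G$ be bijective on $H_1$. Suppose that $H_2(Q)$ is generated by tori, given by commuting pairs $(g_\alpha,g'_\alpha)$. If $v_\alpha,v'_\alpha\in F$ represent these elements in $G/G_q$, then $G/G_q$ is the quotient of $F/F_q$ by the relators $[v_\alpha,v'_\alpha]$.
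\end{lemma}

\begin{proof}
Let $B$ be the quotient of $F$ by these relators. We show by induction that $B/B_r\to G/G_r$ is an isomorphism for $2\le r\le q$. Assume this for some $r<q$. By the five-term sequence, $G_r/G_{r+1}$ is the cokernel of $H_2(G)\to H_2(G/G_r)$, and likewise for $B$. The tori also exist in $B$, so the image of $H_2(B)$ contains that of $H_2(G)$. Thus the surjection $B_r/B_{r+1}\to G_r/G_{r+1}$ is injective.
\end{proof}

The second homology of a link exterior is generated by the tori around $L_2,\dots,L_n$. So $\pi/\pi_q$ has the relators $[x_j,w_j]$, $j\ge2$.

Fix a word $J$ of length $m$, and extend $j_a$ and $t_a$ periodically to all $a\in\Z$. A \emph{triangular representation} of $G$ is a homomorphism $\varrho$ to the upper triangular $\Z\times\Z$ matrices over $R$, or over a quotient of $R$, with $\varrho(g)_{aa}=t_a^{\epsilon(g)}$. We use the same term for the two kinds of truncation: a \emph{block} retains the entries with $a,b$ in an interval, and a representation of \emph{width} $s$ retains those with $b-a\le s$. Expanding commutators gives
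\begin{equation}\label{eq:filtration}
(\varrho(g)-1)_{ab}\in\uu^{\,q-(b-a)}\ \text{ if }g\in G_q,\qquad
(\varrho(g)-1)_{ab}=0\ \text{ if }g\in N(G)_r\text{ and }b-a<r.
\end{equation}
Since $R$ is Noetherian and $\uu$-adically complete, all its quotients are complete and separated. Hence $\varrho$ extends to $\widehat G$. It follows that a triangular representation of $\pi$ is determined by its values on the $\m_i$. Conversely, a triangular representation of $F$ that kills all $[x_j,w_j]$ descends to $\pi$, and sends $\lambda_j$ to $\varrho(w_j)$.

Suppose that $\varrho(x_1)=\operatorname{diag}(t_a)$ and $\varrho(x_j)=1+Z_j$ for $j\ge2$. Substituting in the Magnus expansion, we find that for $a<b$,
\begin{equation}\label{eq:path}
\varrho(w_j)_{ab}=\sum_{a=c_1<\dots<c_r=b}\ \sum_{i_1,\dots,i_{r-1}\ge2}h_{i_1\cdots i_{r-1}j}(t_{c_1},\dots,t_{c_r})\prod_{p=1}^{r-1}(Z_{i_p})_{c_pc_{p+1}}.
\end{equation}
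The \emph{standard} representation $\rho$ of $F$ is the one with $Z_j=\sum_a[j_a=j]E_{a,a+1}$. It satisfies
\begin{equation}\label{eq:standard}
\rho(w_j)_{aa}=t_a^{\ell_j},\qquad \rho(w_j)_{ab}=h_{j_a\cdots j_{b-1}j}(t_a,\dots,t_b).
\end{equation}
In particular, $h_J=\rho(w_{j_m})_{1m}$ for $m\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The case $m=1$ is clear. Extend $\rho$ to the string link group $\Pi$, and take a Wirtinger presentation. Each crossing gives a relation $zy=yx$, where $y$ is the overarc and $x,z$ are the underarcs in a suitable order. Writing $x$ for $\rho(x)$, and so on, the $(a,b)$ entry of this relation is
\[
y_{bb}z_{ab}-y_{aa}x_{ab}+(x_{aa}-x_{bb})y_{ab}=\sum_{a<c<b}(y_{ac}x_{cb}-z_{ac}y_{cb}).
\]
Regard these equations as a square linear system for the $(a,b)$ entries of the noninitial arcs. Up to units, its matrix is the Fox Jacobian, evaluated at $t_a/t_b$ on the first string and at $1$ on the others.

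If the underarcs are not on the first string, then $x_{aa}=x_{bb}$ and $y_{ab}$ drops out. So the matrix is block triangular. The block of each string other than the first is triangular with units on the diagonal. The block of the first string is an Alexander matrix of $L_1$. The determinant is therefore $\Delta(t_a/t_b)$, up to a signed monomial.

Put $D_{ab}=\prod_{a\le c<d\le b}\Delta(t_c/t_d)$ for $1\le a\le b\le m$. If $a<c<b$, then $D_{ac}D_{cb}\Delta(t_a/t_b)$ divides $D_{ab}$. By Cramer's rule and induction on $b-a$, the product $D_{ab}\rho(x)_{ab}$ is a Laurent polynomial for every arc $x$. This property passes to products and inverses, and so to $\lambda_{j_m}$. Finally, multiplying all $t_a$ by a common variable $z$ multiplies $\rho(g)$ by $z^{\epsilon(g)}$, which gives homogeneity.
\end{proof}

\begin{remark}\label{rmk:compare}
Suppose that all $\ell_j$ vanish and $J=ij$. The block $[1,2]$ of $\rho$ descends to $\pi$, and $g\mapsto\rho(g)_{12}$ is a homomorphism on $N(\pi)$. It is thus a functional on the first homology of the infinite cyclic cover of $S^3\sm L$. Conjugation by $\m_1$ multiplies it by $\tau_1$, and it takes the value $[l=i]$ on $\m_l$ for $l\ge2$. Equivariant linking number with a lift of $L_i$ has the same properties. The two functionals agree, because the quotient by these meridians is the Alexander module of $L_1$, which is torsion. So $h_{ij}$ is the equivariant linking number of lifts of $L_j$ and $L_i$. For a suitable choice of generator of the deck group, $h_{22}(t,1)$ is therefore the $\eta$-function, and $h_{23}(t,1)$ is the function $h$ of \cite{DP26}, whose Taylor coefficients are the $\gamma^k$.
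\end{remark}

\section{The $h$-invariants as lifts of Milnor invariants}\label{sec:lift}

The following is Casson's theorem \cite{Cas75}. We repeat the argument because we need $\nu$ to be independent of $q$.

\begin{lemma}\label{lem:casson}
Let $L$ and $L'$ be $I$-equivalent based links. There is a function $\nu$ such that, for each $q\ge2$, some isomorphism $\pi'/\pi'_q\to\pi/\pi_q$ takes $(\m_i',\lambda_i')$ to $g_i(\m_i,\lambda_i)g_i^{-1}$, where $g_1=1$ and $\epsilon(g_j)=\nu(j)$ for $j\ge2$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_n$ be the annuli, which we may take to be products near the boundary. Let $G$ be the group of their complement. By Alexander duality and Stallings' theorem, $\pi/\pi_q\cong G/G_q\cong\pi'/\pi'_q$.

Fix $i$. Since $A_i$ is an ANR, it has connected open neighborhoods $V_0\supset V_1\supset\cdots$ such that $V_0$ misses the other annuli and each inclusion $V_{r+1}\to V_r$ is homotopic rel $A_i$ to a map into $A_i$. By Mayer--Vietoris, $V_r\sm A_i$ is connected and
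\[
H_1(V_r\sm A_i)\cong H_1(V_r)\oplus H_1(S^3\times[0,1]\sm A_i).
\]
So every loop in $V_{r+1}\sm A_i$ is homologous in $V_r\sm A_i$ to a word in $\m_i,\lambda_i$. Moreover, $\m'_i,\lambda'_i$ are homologous there to $\m_i,\lambda_i$.

Let $B_r\subset G$ be the image of $\pi_1(V_r\sm A_i)$, and let $T$ be the abelian group $\langle\m_i,\lambda_i\rangle$. Then $B_{r+1}\subset T[B_r,B_r]$. By induction, $B_r\subset TG_{r+1}$ and $[B_r,B_r]\subset G_{r+2}$. Hence a path in $V_q\sm A_i$ between the two boundary tori provides an element $g_i$ conjugating one peripheral pair to the other modulo $G_q$.

For $j\ge2$, every loop in the neighborhood $V_1$ of $A_j$ links $A_1$ a multiple of $\ell_j$ times. Multiplying $g_j$ by a power of $\lambda_j$, we can therefore make $\epsilon(g_j)$ independent of $q$. Multiplying $g_1$ by a power of $\m_1$, we can make $\epsilon(g_1)=0$. Finally, conjugate the isomorphism by $g_1^{-1}$.
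\end{proof}

Put $C_j=\rho(w_j)\rho(x_j)-\rho(x_j)\rho(w_j)$. By \eqref{eq:standard}, we have $(C_j)_{a,a+1}=[j_a=j](t_a^{\ell_j}-t_{a+1}^{\ell_j})$, and for $b\ge a+2$,
\begin{equation}\label{eq:C}
(C_j)_{ab}=[j_{b-1}=j]\,h_{j_a\cdots j_{b-1}}(t_a,\dots,t_{b-1})-[j_a=j]\,h_{j_{a+1}\cdots j_{b-1}j_a}(t_{a+1},\dots,t_b).
\end{equation}
Thus $(C_j)_{ab}\in\I_J$ whenever $b-a<m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
We induct on $m$, using primes for the data of $L'$. The case $m=1$ is the invariance of linking numbers. Let $m\ge2$. A subnecklace of a subnecklace is a subnecklace. So the inductive hypothesis shows that each generator of $\I_J'$ is a unit times the corresponding generator of $\I_J$, modulo $\I_J$. The same holds with $L$ and $L'$ exchanged, and therefore $\I_J=\I_J'$.

Work in the block $[1,m]$ over $R/\I_J$. There all $C_j$ vanish, so $\rho$ descends to $\pi$. By \eqref{eq:standard}, $\rho(\lambda_{j_m})$ is a scalar matrix plus $h_JE_{1m}$. Hence
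\begin{equation}\label{eq:conj}
\rho(g\lambda_{j_m}g^{-1})_{1m}=\tau_m^{-\epsilon(g)}h_J\qquad\text{for }g\in\pi .
\end{equation}

Now reduce further modulo $\uu^{q-m}$, for a large $q$. Lemma~\ref{lem:casson} turns $\rho$ into a representation $\varrho$ of $\pi'$ with $\varrho(\m_1')=\operatorname{diag}(t_a)$ and $\varrho(\m_j')=1+Z_j$, where
\[
Z_j=\rho(g_j)(\rho(x_j)-1)\rho(g_j)^{-1}.
\]
The entry $(Z_j)_{cd}$ vanishes unless $j$ is one of $j_c,\dots,j_{d-1}$, and $(Z_{j_a})_{a,a+1}=\tau_a^{\nu(j_a)}$. So in formula \eqref{eq:path} for $\varrho(\lambda'_{j_m})_{1m}$, every term with $r<m$ is a multiple of the value of a proper subnecklace. What remains is
\[
\varrho(\lambda'_{j_m})_{1m}=\tau_1^{\nu(j_1)}\cdots\tau_{m-1}^{\nu(j_{m-1})}h_J'.
\]
Comparing with \eqref{eq:conj} gives $h_J\equiv\tau_J^\nu h_J'$ modulo $\I_J+\uu^{q-m}$. Letting $q\to\infty$ proves the congruence. For two markings of one link, the $g_j$ are the loops by which the basings differ. This proves the statement about aligned markings, and shows that every $\nu$ is realized by a change of basing.

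For (2), let $I=1^{k_1}j_1\cdots1^{k_m}j_m$. Consider the coefficient of $u_1^{k_1}\cdots u_m^{k_m}$ in $(\tau_J^\nu-1)h_J$, or in a multiple of a generator of $\I_J$. It is an integer combination of numbers $\mu(I')$, where $I'$ is a cyclic permutation of a proper subsequence of $I$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
For $m\ge2$,
\[
t_1^{-\ell_{j_m}}h_J(t_1,\dots,t_m)\equiv t_1^{-\ell_{j_1}}h_{j_2\cdots j_mj_1}(t_2,\dots,t_m,t_1)\pmod{\I_J}.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}(1), we may use the string link marking with the same basing. Let $\kappa$ be the left side minus the right side. Work in the block $[1,m+1]$ over $R/\I_J$. Since $t_{m+1}=t_1$, the matrix $E=E_{1,m+1}$ is central. By \eqref{eq:C}, for $j\ge2$,
\[
\rho(w_j^{-1}x_jw_j)=\rho(x_j)(1-\kappa_jE),\qquad \kappa_j=t_1^{-\ell_j}(C_j)_{1,m+1},\qquad \sum_j\kappa_j=\kappa .
\]
Now \eqref{eq:boundary} gives $\rho(x_1)\rho(w_1)(1-\kappa E)=\rho(w_1)\rho(x_1)$. The $(1,m+1)$ entry of this equation says that $t_1\kappa=0$.
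\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\D_J$ be the ideal generated by the differences. By (1), $\D_J\subset\I_J$. We prove the reverse inclusion by induction on $m\ge2$, working in the block $[1,m]$. We use two moves on aligned markings.

The first move, for distinct $i,j\ge2$, replaces $(\m_i,\lambda_i)$ by $\m_j^{-1}(\m_i,\lambda_i)\m_j$. Its effect is to substitute $x_jx_ix_j^{-1}$ for $x_i$ in all the $w_l$, and then to replace $w_i$ by $x_j^{-1}w_ix_j$. The second move multiplies $w_{j_m}$ by the relator $w_jx_jw_j^{-1}x_j^{-1}$, whose image under $\rho$ is $1+C_j\rho(x_jw_j)^{-1}$.

Let $m=2$. The first move with $(i,j)=(j_2,j_1)$ changes $h_J$ by $t_1^{\ell_{j_2}}-t_2^{\ell_{j_2}}$. The second with $j=j_1$ changes it by a unit times $t_1^{\ell_{j_1}}-t_2^{\ell_{j_1}}$. These elements generate $\I_J$.

Let $m\ge3$. For $2\le a\le m-1$, apply the first move with $\{i,j\}=\{j_{a-1},j_a\}$. It adds $\pm E_{a-1,a+1}$ to $Z_i$. By \eqref{eq:path}, it changes $h_J$ by $\pm$ the value of the subnecklace omitting $t_a$ and $j$. The first move with $i=j_m$ and $j=j_1$ changes $h_J$ by $-\rho(w_{j_m})_{2m}$, and with $j=j_{m-1}$ it changes $h_J$ by $\rho(w_{j_m})_{1,m-1}$.

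So $\D_J$ contains the value of every subnecklace of length $m-1$ ending in $j_m$, for every aligned marking. By induction it contains the ideals $\I$ of these subnecklaces. Every shorter subnecklace lies, up to rotation, in one of them. Hence $\D_J$ contains all values of length between $2$ and $m-2$, and also all the differences $t_a^{\ell_j}-t_b^{\ell_j}$.

Modulo $\D_J$, only the corner entry of $C_j$ now survives. The second move with $j=j_{m-1}$ or $j=j_1$ therefore shows that $\D_J$ contains
\[
h_{j_1\cdots j_{m-1}}(t_1,\dots,t_{m-1})\qquad\text{and}\qquad h_{j_2\cdots j_{m-1}j_1}(t_2,\dots,t_m).
\]
We have obtained one rotation of each of the $2m$ subnecklaces of length $m-1$. Proposition~\ref{prop:cyclic} supplies the other rotations.
\end{proof}

Put $x_{j,e}=x_1^ex_jx_1^{-e}$ for $j\ge2$ and $e\in\Z$. These elements form a free basis of $N$, and
\begin{equation}\label{eq:xje}
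\rho(x_{j,e})=1+\sum_a[j_a=j]\,\tau_a^eE_{a,a+1}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $f=\sum c_{e,e'}\tau_1^e\tau_2^{e'}$ be a Laurent polynomial with $f(1,1)=1$. Let $L_f$ be the closure of the pure braid whose first three strands are straight and whose fourth strand spells
\[
\prod_{e,e'}[x_{2,e},x_{3,e'}]^{c_{e,e'}}\in\langle x_1,x_2,x_3\rangle .
\]
Deleting component $2$, $3$ or $4$ leaves an unlink. Deleting component $1$ leaves the Borromean rings. So a Milnor invariant vanishes if its multi-index omits one of $2,3,4$. It is completely indeterminate if its multi-index contains all three and has length greater than three. Hence the Milnor invariants do not depend on $f$.

On the other hand $\I_{234}=0$, because its generators are computed from trivial sublinks, and $h_{234}=f$ by \eqref{eq:xje}. If $L_f$ and $L_g$ are $I$-equivalent, then $f/g$ is a monomial by Theorem~\ref{thm:main}.
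\end{proof}

\section{Realization}\label{sec:realize}

We identify $N_r/N_{r+1}$ with the degree $r$ part of the free Lie ring on symbols $X_\alpha$, $\alpha\in\{2,\dots,n\}\times\Z$. Conjugation by $x_1$ shifts the symbols, and so permutes the multidegrees freely. Thus $N_r/N_{r+1}$ is a free $\Z[t^{\pm1}]$-module.

\begin{lemma}\label{lem:psi}
Let $\Pi$ be the group of a string link whose closure has $\Delta=1$ and $h_J=0$ for $|J|<m$, where $m\ge2$. Then $F/N_m\cong\Pi/N(\Pi)_m$. The resulting map $\psi\colon\Pi\to F/N_m$ takes both the top and the bottom meridians to the $x_i$, and $\psi(\lambda_1)=1$. For $j\ge2$,
\begin{equation}\label{eq:lie}
\psi(\lambda_j)=\sum\xi\big(\alpha_1\cdots\alpha_{m-1}(j,0)\big)X_{\alpha_1}\cdots X_{\alpha_{m-1}}\in N_{m-1}/N_m,
\end{equation}
where $\xi$ is the coefficient function of $(h_J)_{|J|=m}$.
\end{lemma}

\begin{proof}
Consider the Wirtinger complex relative to its initial arcs. The chain complex of its infinite cyclic cover is given by the Fox Jacobian in the proof of Theorem~\ref{thm:rational}, whose determinant is now a unit. So Stallings' theorem applies to $N\to N(\Pi)$, which gives the isomorphism.

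By \eqref{eq:filtration}, the block $[1,r]$ of $\rho$ factors through $\psi$ when $r\le m$. By \eqref{eq:xje}, its corner entry on an element of $N$ lists the degree $r-1$ Magnus coefficients of that element in the basis $x_{j,e}$. Letting $J$ vary, we get $\psi(\lambda_j)\in N_{m-1}/N_m$ and \eqref{eq:lie}.

It follows that $\psi(\lambda_j)$ commutes with $x_j$ for $j\ge2$. By \eqref{eq:boundary}, $\psi(\lambda_1)\in N/N_m$ then commutes with $x_1$. Since $x_1$ fixes no nonzero element of any $N_r/N_{r+1}$, we have $\psi(\lambda_1)=1$.
\end{proof}

We use Orr's realization theorem for Milnor invariants \cite{Orr89}; see also \cite{HL98,CST14}. It says that for $m\ge3$, every integer-valued function on strings of length $m$ in a finite alphabet that satisfies Milnor's relations is the collection of length $m$ Milnor invariants of a link whose shorter invariants vanish. For $m=2$ the same holds if the diagonal values are ignored.

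\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We first prove necessity. As $\I_J=0$ for $|J|=m$, we may use string link markings. The form of the denominators is given by Theorem~\ref{thm:rational}, and cyclic symmetry by Proposition~\ref{prop:cyclic}. The shuffle relations hold because \eqref{eq:lie} is a Lie element \cite{Ree58}. Also $h_{jj}(1)=\mu(jj)=0$.

For sufficiency in (1), let $\xi$ be given. Let $\xi_0$ agree with $\xi$ on the strings with $\min_ae_a=0$, and vanish on all others. It has finite support and still satisfies Milnor's relations. Choose a based link $K$, with components $K_{j,e}$ indexed by the letters in that support, which realizes $\xi_0$.

Take the split union of $K$ with a based unlink $(L_1,U_2,\dots,U_n)$, whose group is $F$. Join each $K_{j,e}$ to $U_j$ by a band that follows the basing paths and winds $e$ times around $L_1$. Call the result $L$. The bands define a planar cobordism. The group $G$ of its exterior is obtained from $\pi_1(S^3\sm K)*F$ by identifying the meridian of $K_{j,e}$ with $x_{j,e}$.

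The invariants of $K$ of length less than $m$ vanish, so the $m$th lower central quotient of its group is free nilpotent. We therefore obtain a map $\psi\colon\pi_1(S^3\sm L)\to G\to F/N_m$ with $\psi(\m_i)=x_i$. The longitudes $\lambda_{j,e}$ of $K$ map into $N_{m-1}/N_m$, which is central in $N/N_m$. The $j$th planar surface thus gives
\[
\psi(\lambda_j)=\prod_e x_1^{-e}\psi(\lambda_{j,e})x_1^{e},
\]
up to a power of $x_j$ that corrects the framing and is trivial for $m\ge3$. Apply $\rho$. We find that $h_J=0$ for $|J|<m$. We also find that the coefficient function of $(h_J)_{|J|=m}$ is the sum of all shifts of $\xi_0$, which is $\xi$. For $m=2$ this determines everything but the constant terms of the $h_{jj}$, and those are fixed by $h_{jj}(1)=0$.

For sufficiency in (2), let $H$ be the given Hermitian matrix. Choose a symmetric Laurent polynomial $\delta$ with $\delta(1)=1$ such that $\delta H$ has polynomial entries. Using the vectors $\mathbf e_i$ and $\mathbf e_i+t^e\mathbf e_j$, we can write
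\[
\delta H=-\sum_p\varepsilon_pb_pb_p^*,\qquad\varepsilon_p=\pm1,\quad b_p\in\Z[t^{\pm1}]^{n-1}.
\]
By Levine's construction of knots with given Alexander polynomial \cite{Lev65}, the complement of an unknot $L_1$ contains null-homotopic curves $O_p$, with framings $\varepsilon_p$, which form an unlink in $S^3$ and have equivariant linking matrix $\operatorname{diag}(\varepsilon_p\delta)$.

Add small circles $L_2,\dots,L_n$. A finger move that winds $e$ times around $L_1$ and ends in a clasp changes one equivariant linking number by $\pm t^e$, and the transposed one by $\pm t^{-e}$. By such moves on the $L_j$, arrange that they have linking vector $b_p$ with $O_p$ and zero linking matrix among themselves. Surgery on the $O_p$ yields $S^3$ again. Equivariant linking with each lifted $L_j$ must now be corrected by multiples of linking with the lifted $O_p$, so as to vanish on the surgery slopes. The new linking matrix is therefore $-\sum_pb_pb_p^*/(\varepsilon_p\delta)=H$. Since $H_{jj}(1)=0$, the framings of the $L_j$ are still the preferred ones. Remark~\ref{rmk:compare} completes the proof.
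\end{proof}

\section{Classification of links up to weak $k$-cobordism}\label{sec:classify}

For a group $G$ with a map $\epsilon\colon G\to\Z$, put $G(k)=\bigcap_{q\ge2}N(G)_kG_q$. Note that $G(1)=N(G)$.

\begin{definition}
A \emph{weak $k$-cobordism} from $L$ to $L'$ consists of disjoint, connected, oriented, locally flat surfaces $Y_i\subset S^3\times[0,1]$ from $L_i$ to $L_i'$, with exterior $W$ and $G=\pi_1(W)$, such that:
\begin{enumerate}
\item $Y_1$ is an annulus;
\item for $j\ge2$, some push-off $Y_j^+\subset\partial W$ of $Y_j$, bounded by the preferred longitudes, has $\pi_1(Y_j^+)$ mapping into $G(k)$.
\end{enumerate}
\end{definition}

This is a relative version of the $k$-cobordism of Cochran and Orr. For the classical counterpart of the first half of Theorem~\ref{thm:classify}, see \cite{Coc91,Lin91}. The difficulty is that $\rho$ extends over $W$ only with width $k$, while $h_J$ is an entry at distance up to $2k-1$ from the diagonal. We will recover $h_J$ from width $\lfloor m/2\rfloor$ as a characteristic number.

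\subsection{A characteristic class}
Let $m\ge3$. In this subsection all matrices are periodic under $(a,b)\mapsto(a+m,b+m)$. We extend coefficients to the finite-dimensional algebra $S=\mathbb R[u_1,\dots,u_m]/\uu^q$, where $q$ is arbitrary.

Let $\varrho$ be a triangular representation of width $s$ of the group of a smooth manifold $Q$, and let $\varrho_0$ be its diagonal part. The unipotent periodic matrices of width $s$ form a contractible Lie group $U$. So there is a smooth map $f\colon\widetilde Q\to U$ with $f(gz)=\varrho(g)f(z)\varrho_0(g)^{-1}$. It is unique up to homotopy and can be prescribed on the boundary. The entries of $\omega=f^{-1}df$ satisfy
\[
d\omega_{ab}=-\sum_{a<c<b}\omega_{ac}\wedge\omega_{cb},\qquad g^*\omega_{ab}=(t_a/t_b)^{\epsilon(g)}\omega_{ab}.
\]

Label the vertices of a regular $m$-gon by $\Z/m$, and let $p$ be an interior point on no diagonal. To each inscribed triangle, with vertices $a<b<c<a+m$, assign the form $\omega_{ab}\wedge\omega_{bc}\wedge\omega_{c,a+m}$. It descends to $Q$ and does not depend on which vertex is listed first. Let $\Theta_p$ be the sum of these forms over the triangles containing $p$. It is defined whenever $s\ge m-2$. If $p$ is close to the center, it is defined whenever $s\ge\lfloor m/2\rfloor$, since no side of a triangle containing $p$ then cuts off more than half of the polygon.

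\begin{lemma}\label{lem:theta}
The form $\Theta_p$ is closed. If $s\ge m-2$, its cohomology class is independent of $p$.
\end{lemma}

\begin{proof}
The terms of $d\Theta_p$ correspond to inscribed quadrilaterals $a<b<c<e$ containing $p$. Put $\Omega=\omega_{ab}\wedge\omega_{bc}\wedge\omega_{ce}\wedge\omega_{e,a+m}$. Each of the two triangulations of the quadrilateral has exactly one triangle containing $p$. The triangle with side $ac$ contributes $-\Omega$, and the one with side $be$ contributes $\Omega$. So $d\Theta_p=0$.

When $p$ crosses the diagonal $ab$, the triangles on one side of it are exchanged for those on the other. The change in $\Theta_p$ is, up to sign,
\[
\sum_{b<c<a+m}\omega_{ab}\wedge\omega_{bc}\wedge\omega_{c,a+m}-\sum_{a<c<b}\omega_{ac}\wedge\omega_{cb}\wedge\omega_{b,a+m}=d(\omega_{ab}\wedge\omega_{b,a+m}).\qedhere
\]
\end{proof}

Fix $p$ near the center, and write $\Theta(\varrho)\in H^3(Q;S)$ for the class of $\Theta_p$. It is independent of $f$ and natural in $Q$. By thickening, it is defined for every space with the homotopy type of a finite complex.

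\begin{lemma}\label{lem:evaluate}
Suppose that the series $h$ of $L$ vanish for all words shorter than $m$. Let $\varrho$ be a triangular representation of $\pi$ over $R$, of width $\lfloor m/2\rfloor$, with
\[
\varrho(\m_1)=\operatorname{diag}(t_a),\qquad\varrho(\m_j)=1+Z_j,\qquad(Z_j)_{a,a+1}=[j_a=j]\,\kappa_a.
\]
Then $\varrho$ factors through the group of the zero surgery $M$ on $L$, and
\[
\langle\Theta(\varrho),[M]\rangle=\pm\,\kappa_1\cdots\kappa_m\,h_J\in S,
\]
with a sign depending only on orientation conventions.
\end{lemma}

\begin{proof}
Extend the $Z_j$ periodically to width $m-1$. By \eqref{eq:path}, for $j\ge2$ the matrix $\varrho(w_j)-1$ has nonzero entries only where $b-a=m-1$, and
\[
\varrho(w_{j_m})_{1m}=\kappa_1\cdots\kappa_{m-1}h_J .
\]
So $\varrho(w_j)$ commutes with $\varrho(x_j)$, and $\varrho$ lifts to a representation of $\pi$ of width $m-1$. We have $\varrho(\lambda_1)=1$, because this matrix commutes with $\operatorname{diag}(t_a)$ and $R$ is a domain. The truncation to width $m-2\ge\lfloor m/2\rfloor$ thus kills all longitudes, and factors through $\pi_1(M)$.

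Let $T_i$ be the $i$th boundary torus of the link exterior, with meridional coordinate $\theta$ and longitudinal coordinate $\varphi$. Choose $f$ so that $\omega=0$ near $T_1$, and so that near $T_j$, for $j\ge2$,
\[
\omega=\log\varrho(\m_j)\,d\theta+\log\varrho(\lambda_j)\,d\varphi .
\]
The entries with $b-a\le m-2$ extend over the surgery solid tori as multiples of $d\theta$, so $\Theta_p$ vanishes there for every $p$.

By Lemma~\ref{lem:theta}, we may move $p$ close to the midpoint of the edge from $m$ to $m+1$. On the link exterior we then have
\[
\Theta_p=\sum_{1<b<m}\omega_{1b}\wedge\omega_{bm}\wedge\omega_{m,m+1}=-d(\omega_{1m}\wedge\omega_{m,m+1}).
\]
On $T_j$ the form $\omega_{m,m+1}$ equals $[j_m=j]\kappa_m\,d\theta$. Stokes' theorem now gives $\pm\kappa_m\varrho(\lambda_{j_m})_{1m}$.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:classify}]
By induction on $m$, we may assume that the series of both links vanish for words shorter than $m$. The case $m=1$ is the invariance of linking numbers, so let $m\ge2$.

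The group $H_1(W)$ is free on the meridians. The exact sequence
\[
H_3(S^3\times[0,1])\to\bigoplus_iH_1(Y_i)\to H_2(W)\to0
\]
shows that $H_2(W)$ is generated by the tori (loop in $Y_j^+$)$\,\times\,$(meridian) with $j\ge2$. Such loops are represented modulo $G_q$ by elements of $N_k$. So in Lemma~\ref{lem:presentation} all relators lie in $N_{k+1}$. By \eqref{eq:filtration}, the width $k$ truncation of $\rho$ descends to a periodic representation of $G$. Its further truncation to width $k-1$ kills $\pi_1(Y_j^+)$.

Transporting meridians along the surfaces, we have $\m_i'=g_i\m_ig_i^{-1}$ in $G$. We choose the path between the base points so that $g_1=1$. Put $\nu(j)=\epsilon(g_j)$. If $m=2$, then $\lambda_j'$ and $g_j\lambda_jg_j^{-1}$ differ by commutators of elements of $N(G)$. These die in width $1$, and the computation proving Theorem~\ref{thm:main}(1) gives $(*)$.

Let $m\ge3$, and truncate $\rho$ to width $\lfloor m/2\rfloor\le k$. Its restrictions to $\pi$ and $\pi'$ satisfy the hypotheses of Lemma~\ref{lem:evaluate}, with $\kappa_a=1$ and $\kappa_a=\tau_a^{\nu(j_a)}$ respectively. So $\rho$ extends over the space obtained from $W$ by attaching the surgery solid tori of both links. In this space,
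\[
[M]-[M']=\sum_i\pm[\widehat Y_i\times S^1],
\]
where $\widehat Y_i$ is $Y_i$ capped off by two disks.

On $\widehat Y_i\times S^1$, the truncation of $\rho$ to width less than $k$ factors through the projection to $S^1$. For $i=1$ this holds because $\widehat Y_1$ is a sphere. We may therefore take all $\omega_{ab}$ with $b-a<k$ to be pulled back from $S^1$. The three side lengths of a triangle are positive and sum to $m\le2k$, so at least two of them are less than $k$. Hence $\Theta_p=0$ on $\widehat Y_i\times S^1$.

Lemma~\ref{lem:evaluate} now gives $h_J=\tau_J^\nu h_J'$ in $S$. As $q$ is arbitrary, this holds in $R$.
\end{proof}

\subsection{Constructing the cobordism}
For a free group $\Phi$ with a chosen basis, let $K_r(\Phi)$ be obtained from $K(\Phi/\Phi_r,1)$ by attaching a $2$-cell along each basis element. Suppose that $\Phi$ has finite rank. Orr \cite{Orr89} assigns a class $\theta_r\in\pi_3(K_r(\Phi))$ to each based link whose Milnor invariants of length at most $r$ vanish. These classes are compatible as $r$ varies, and he shows that for $r\ge2$ every element of $\pi_3(K_r(\Phi))$ arises in this way. Igusa and Orr \cite{IO01} prove that $\theta_k=0$, or equivalently that the link is $k$-slice, if and only if its Milnor invariants of length at most $2k$ vanish. Together these results say that
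\begin{equation}\label{eq:IO}
\pi_3(K_{2k}(\Phi))\to\pi_3(K_k(\Phi))\quad\text{is zero}.
\end{equation}
By taking direct limits, \eqref{eq:IO} also holds for $\Phi=N$.

\begin{proposition}\label{prop:slice}
Suppose that $\Delta=1$ and that there is a homomorphism $\psi\colon\pi\to F/N_{2k}$ with $\psi(\m_i)=x_i$ and $\psi(\lambda_i)=1$ for all $i$. Let $D\subset B^4$ be a locally flat slice disk for $L_1$. Then $L_2,\dots,L_n$ bound disjoint connected framed surfaces $Y_j\subset B^4\sm D$, inducing the preferred framings, such that $\pi_1(Y_j^+)$ maps into $G(k)$. Here $G$ is the group of the exterior of $D\cup\bigcup_jY_j$. If $D$ is smooth, so are the $Y_j$.
\end{proposition}

\begin{proof}
Let $P_r$ be obtained from $K(F/N_r,1)$ by attaching $2$-cells along $x_2,\dots,x_n$. Then $\pi_1(P_r)=\Z$, generated by the circle $x_1$, and the universal cover of $P_r$ is $K_r(N)$. For $r\ge2$,
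\[
\pi_2(P_r)\cong H_2(N/N_r)\cong N_r/N_{r+1},
\]
which is a free $\Z[t^{\pm1}]$-module.

Let $M_1$ be the zero surgery on $L_1$. The homomorphism $\psi$ gives a map $f\colon M_1\to P_{2k}$ that sends the tubular neighborhood of $L_j$, $j\ge2$, onto the $j$th $2$-cell by the preferred framing, and sends the rest of $M_1$ to $K(F/N_{2k},1)$. Let $f_0$ be a map from $M_1$ to the circle $x_1$ inducing $\epsilon$.

The maps $f$ and $f_0$ agree on $\pi_1$. The first obstruction to a homotopy between them lies in
\[
H^2(M_1;\pi_2(P_{2k}))\cong H_1(M_1;\pi_2(P_{2k})).
\]
This is a direct sum of copies of the Alexander module of $L_1$, and so vanishes. The only remaining obstruction is a cochain with values in $\pi_3(P_{2k})$. By \eqref{eq:IO}, $f$ and $f_0$ become homotopic in $P_k$.

The exterior of $D$ has boundary $M_1$. Map a collar of $M_1$ to $P_k$ by this homotopy, and map the rest of the exterior to the circle $x_1$ by extending $f_0$. Make the map transverse to the centers of the $2$-cells. Their preimages are disjoint smooth framed surfaces $Y_j$ in the collar, with $\partial Y_j=L_j$. The exterior of the surfaces maps to $K(F/N_k,1)$, with the push-offs mapping to points. We obtain a homomorphism $G\to F/N_k$ that takes $\m_i$ to $x_i$ and kills the loops in the push-offs.

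If $Y_j$ is disconnected, join the push-offs of two of its components by an arc. As $G\to F/N_k$ is onto, we can choose the arc so that its image is a null-homotopic loop. Homotope the map to be constant near the arc, and perform framed surgery along it. In this way we make every $Y_j$ connected, while keeping the stated properties.

Now $F\to G/G_q$ is onto. If $g\in\pi_1(Y_j^+)$ is represented modulo $G_q$ by $v\in F$, then $v\in N_kF_q$, since $g$ dies in $F/N_k$. Hence $g\in N(G)_kG_q$ for every $q$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:classify}]
Change the basing of $L'$ so that $\nu=0$. Let $\sigma$ and $\sigma'$ be string links for the two basings, with groups $\Pi$ and $\Pi'$. Place $\sigma$ and $\sigma'$ at the two ends of $B^4=(D^2\times[0,1])\times[0,1]$, and join their endpoints by product arcs. This gives a link $L''\subset\partial B^4$ whose first component is $L_1\#-L_1'$.

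Apply Lemma~\ref{lem:psi} with $m=2k$. The maps from $\Pi$ and $\Pi'$ to $F/N_{2k}$ agree on top and bottom meridians, and by $(*)$ they agree on longitudes. So they glue to a homomorphism on the group of $L''$ that satisfies the hypotheses of Proposition~\ref{prop:slice}.

The knot $L_1''$ has trivial Alexander polynomial, so it bounds a locally flat disk by Freedman's theorem \cite[Theorem~11.7B]{FQ90}. It bounds a smooth disk if $L_1$ and $L_1'$ are smoothly concordant. Apply Proposition~\ref{prop:slice} to this disk, and then attach the product of $[0,1]$ with the trivial tangle that closes up the string links. We obtain an annulus from $L_1$ to $L_1'$ and connected surfaces from $L_j$ to $L_j'$.

The group of the $j$th push-off is generated by its old loops and $\lambda_j$. The old loops lie in $G(k)$, since this subgroup is natural under homomorphisms preserving $\epsilon$. Also $\lambda_j\in N(\Pi)_{2k-1}\subset N(\Pi)_k$ by Lemma~\ref{lem:psi}. So the surfaces form a weak $k$-cobordism.
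\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:main}(1) and (2) hold for all links and all words. Our sharpness results are more restricted, and we have not settled the following.

\begin{problem}
Find the optimal indeterminacy of $h_J$ when $J$ has repeated letters.
\end{problem}

Theorem~\ref{thm:rational} bounds the denominators, but Theorem~\ref{thm:realize} determines the range only when $m=2$ or $\Delta=1$.

\begin{problem}
Which families $(h_J)_{|J|=m}$ occur for $m\ge3$ when $L_1$ is arbitrary?
\end{problem}

A weak $k$-cobordism forces $h_J=0$ only for $|J|\le k$, whereas the converse in Theorem~\ref{thm:classify} assumes this for $|J|<2k$. The two conditions agree when $k=1$.

\begin{problem}
For $k\ge2$, classify up to weak $k$-cobordism the links with $h_J=0$ for $|J|\le k$.
\end{problem}

\end{document}
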